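# Sum-Rule Limits on Current-Induced Intragap States in Blue Bronze

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the optical strength and spectral width of intragap states in a charge-density-wave (CDW), both of which were assumed in previous infrared searches, are constrained by exact sum rules of the mean-field Peierls model. The sum rules hold for defects of any shape, with overlap and interchain hopping, so they apply to dislocation cores as well as to isolated solitons. With a dispersion inequality, they convert a null electro-reflectance spectrum into a limit on the density of midgap states without a model lineshape. Using the published precision and material parameters for $K_{0.3}MoO_3$ (blue bronze), we find that current-induced π-solitons occur on less than about 1.5% of the conducting chains, or 3.4% if shallow levels lower the absorption threshold. Previous limits from the same data were 15% and 30%.

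A quasi-one-dimensional conductor with an incommensurate CDW carries collective current once the applied voltage is large enough to depin the CDW [1]. At the contacts this current must be exchanged with that of ordinary electrons, which requires adding and removing CDW wavefronts.

The electronic states involved in this conversion have proved elusive. In the model of Brazovskii and Matveenko [2], an injected electron first traps itself in a π-soliton, which has a singly occupied level at midgap. Pairs of these merge into 2π-solitons, with levels near the gap edge, and then into the phase dislocations whose climb produces phase slip [2,3].

Emerling *et al.* [4] looked for such states in the electro-transmission of blue bronze ($T_c$ = 180 K, gap $2\Delta_0\approx1150$ cm⁻¹). Rai, Bondarenko and Brill [5] extended the search to light polarized along the chains by measuring the electro-reflectance. No new absorption was found near the contacts. Assuming a geometric cross-section and a linewidth $k_BT_c$, they concluded that intragap states occur on less than 15% of the chains.

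Brill [6] later used a cross-section adapted from polyacetylene, again with an assumed linewidth, and obtained 30% from the reflectance and 7% from the transmission. The latter figure requires a further guess for the transverse cross-section, which in fact vanishes for uncoupled chains. He also suggested that the states become optically inert when they join dislocations. The standard calculations of soliton and polaron absorption [7-9] cannot test this, because they treat particular gap profiles on a single chain. Here we bound the strength and width of the absorption for arbitrary profiles and apply the bounds to the data of Reference [5].

We use the continuum Peierls Hamiltonian [10] for any finite number of chains running along $x$:

$$H=-i\hbar v_F\sigma_z\partial_x+V(x)+M(x).\qquad(1)$$

Here $\sigma_z=\pm1$ labels right- and left-moving electrons, and $V$ and $M$ are Hermitian matrices in the branch and chain indices. $V$ commutes with $\sigma_z$ and contains the interchain hopping, forward scattering and electrostatic potential. $M$ anticommutes with $\sigma_z$. On each chain its off-diagonal element is the complex order parameter $\Delta(x)$, so that $M^2=|\Delta(x)|^2$. We require only that the intragap eigenfunctions $\psi_i$ decay exponentially along the chains, as they do for defects of finite length.

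Energies will be measured from midgap in units of $\Delta_0$, lengths in units of $\xi=\hbar v_F/\Delta_0$, and oscillator strengths in units of $2mv_F^2/\Delta_0$, where $m$ is the electron mass. For parallel polarization, the signed strength per spin of the transition $i\to j$ is

$$f_{ij}=\omega\,|\langle\psi_j|x|\psi_i\rangle|^2,\qquad \omega\equiv E_j-E_i.\qquad(2)$$

Since $[H,x]=-i\sigma_z$ and $H\sigma_z=\sigma_z(H-2M)$,

$$(H-E_i)\,x\psi_i=-i\sigma_z\psi_i,\qquad (H-E_i)\,\sigma_z\psi_i=-2\sigma_zM\psi_i.\qquad(3)$$

Completeness gives $\sum_jf_{ij}=-i\langle x\sigma_z\rangle_i$, where the sum includes the continuum. The left side is real and the right side imaginary, so both vanish. The next three moments are $\|\sigma_z\psi_i\|^2$, $\langle\sigma_z\psi_i|H-E_i|\sigma_z\psi_i\rangle$ and $\|(H-E_i)\sigma_z\psi_i\|^2$. Hence

$$\sum_jf_{ij}=0,\quad \sum_jf_{ij}\omega=1,\quad \sum_jf_{ij}\omega^2=-2\langle M\rangle_i,\quad \sum_jf_{ij}\omega^3=4\langle M^2\rangle_i.\qquad(4)$$

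These are analogues of known sum rules for the Dirac equation [11].

When defects overlap, Eqtns. (4) include transitions among the intragap levels themselves, which may be blocked or lie below the measured range. We remove them by a symmetrization like that of Harrell and Stubbe [12]. Consider all $N$ levels in an energy window of width $w$ centered at $E_c$. Let $\sum'$ denote a sum over $i$ inside and $j$ outside the window.

Because $f_{ij}=-f_{ji}$, pairs of levels inside the window cancel from any sum of $f_{ij}$ times a symmetric function of $E_i$ and $E_j$. We take the functions 1, $E_i+E_j$ and $\omega^2(E_i+E_j)$. Writing $E_i+E_j=\omega+2E_i$ and using Eqtns. (4), we obtain

$${\sum}'f_{ij}=0,\qquad {\sum}'f_{ij}(E_i+E_j)=N,\qquad {\sum}'f_{ij}(E_i+E_j)\,\omega^2=N\bar u,\qquad(5)$$

where

$$\bar u=\frac4N\sum_i\left[\langle M^2\rangle_i-E_i\langle M\rangle_i\right].$$

The first identity says that the upward and downward transitions out of the window have equal strengths, $S_\uparrow=S_\downarrow=S/2$, with $S=\sum'|f_{ij}|$. The second counts the levels. The third will limit the width of their absorption.

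We first bound the strength. Let $D^2=N^{-1}\sum_i\langle M^2\rangle_i$, so that $D$ is the rms order parameter seen by the levels. The first two of Eqtns. (5) give

$$N={\sum}'f_{ij}\,[\omega+2(E_i-E_c)]\le{\sum}'|f_{ij}||\omega|+wS.$$

The arithmetic-geometric mean inequality gives $|\omega|\le 4D/3+|\omega|^3/(12D^2)$. Every term in the last of Eqtns. (4) is non-negative, so $\sum'|f_{ij}||\omega|^3\le4ND^2$. Therefore $N\le(4D/3+w)S+N/3$, or

$$\frac SN\ \ge\ \frac1{2D+3w/2}.\qquad(6)$$

We take the states below the window to be full, those above it to be empty, and each level inside it to hold on average $q/2$ electrons of each spin. The strength seen in absorption is then $qS_\uparrow+(2-q)S_\downarrow=S$, whatever the value of $q$. (If $w=0$, Eqtns. (5) hold level by level and the occupations may differ.) Thus if $|\Delta(x)|\le\Delta_0$, a narrow group of levels anywhere in the gap has an oscillator strength of at least $mv_F^2/\Delta_0$ per level in ordinary units. Coalescence into a dislocation cannot remove it.

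For $w=0$, Eqtn. (6) cannot be improved. For a linear wall, $\Delta=gx$, the midgap state is a Gaussian with $D^2=g/2$. It couples only to the levels at $\pm\sqrt{2g}=\pm2D$, so equality holds. For the π-soliton, $\Delta=\tanh x$, one has $\psi\propto\mathrm{sech}\,x$ and $D^2=1/3$. The bound is then 0.87, within 4% of the known value $2.83/\pi=0.90$ [7,9].

By contrast, the integrated absorption adopted in Reference [6] corresponds to $S/N=0.05$ for a line at $\Delta_0$, and to 0.09 for the line at 1100 cm⁻¹ considered there. Both are well below the minimum allowed by Eqtn. (6). This difference in normalization accounts for much of the numerical improvement found below.

We next bound the width for a window centered at midgap. The Schwarz inequality gives

$$\bar u\le4D^2+2wD.\qquad(7)$$

In general $D$ is a parameter of the defect, but for $V=0$ and $w=0$ it is limited by the steepness of the profile. In that case $\langle\{H,M\}\rangle_i=0$ and $\{H,M\}=2M^2-i\sigma_zM'$, so that $2\langle M^2\rangle_i\le\langle|\Delta'|\rangle_i$. Consequently $D^2\le1/3$ for every profile that is no steeper than the π-soliton at the same amplitude, $|\Delta'|\le1-|\Delta|^2$. Similarly, $D^2\le1/2$ whenever $|\Delta'|\le1$.

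Suppose that all states outside the window have $|E_j|\ge\omega_1+w/2$, with $w<\omega_1\le1$. Then $|\omega|$ and $|E_i+E_j|$ are both at least $\omega_1$, and they differ by at most $w$. Also $f_{ij}$ and $E_i+E_j$ have the same sign. Eqtns. (5) therefore give $S\le N/\omega_1$ and, for any number $y$,

$${\sum}'|f_{ij}|\,k(|\omega|)\ge N(y-\bar u),\qquad k(\omega)=\omega(y-\omega^2)+w\,|y-\omega^2|.\qquad(8)$$

We choose $\omega_1^2<y\le3\omega_1^2$, so that $k$ decreases for all $\omega\ge\omega_1$.

For singly occupied levels, each term in Eqtn. (8) appears in absorption with just the weight $|f_{ij}|$. For other occupations, note that the downward terms sum to at most $k(\omega_1)S_\downarrow=k(\omega_1)S_\uparrow$. Eqtn. (8) thus holds for the upward transitions alone if $k$ is replaced by $k+k(\omega_1)$, and likewise for the downward transitions alone. We add these two inequalities with weights $q$ and $2-q$.

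Let $n$ be the density of levels and $d\rho(u)$ their absorbing strength per unit volume at $u=\omega^2$. Our results become

$$\int h\,d\rho\ge n(y-\bar u),\qquad \int d\rho\le n/\omega_1,\qquad(9)$$

where $h=k$ for $q=1$, and $h=[k+k(\omega_1)]/2$ for arbitrary $q$. In both cases $h$ decreases with $u$ and becomes negative above some $u_c$. For $y>\bar u$, a definite part of the strength must therefore lie between $u_1=\omega_1^2$ and $u_c$.

The reflectance responds to both parts of the dielectric constant, so a limit on its change is not directly a limit on absorption. To first order in $\delta\varepsilon$,

$$\frac{\delta R}{R}=\mathrm{Re}\,(a\,\delta\varepsilon),\qquad a=\frac{2}{\varepsilon^{1/2}(\varepsilon-1)}\equiv|a|e^{-i\theta},\qquad \delta\varepsilon(u)=\frac{4\alpha_0\xi^2}{\nu_0}\int\frac{d\rho_{\rm tot}(u')}{u'-u-i0}.\qquad(10)$$

Here $\alpha_0=e^2/\hbar c$ and $\nu_0=575$ cm⁻¹ is $\Delta_0$ in wavenumbers. The total change $d\rho_{\rm tot}$ consists of $d\rho$, any other new absorption above $u_1$, and a loss of interband absorption at $u'\ge4$ whose total strength we call $X$.

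The dispersive part can be treated exactly using Carleman's factorization [13]. Suppose that $0\le\theta\le\pi/2$ on an interval $(u_1,u_2)$ with $u_2<4$, and define

$$\Phi(z)=\exp\int_{u_1}^{u_2}\frac{\beta(u)\,du}{u-z},\qquad \beta=\frac12-\frac\theta\pi.\qquad(11)$$

Just above the interval $\Phi=|\Phi|e^{i\pi\beta}$, so that $\mathrm{Im}\,\Phi=|\Phi|\cos\theta$ and $\mathrm{Re}\,\Phi=|\Phi|\sin\theta$. Since $\Phi\to1$ at infinity and its endpoint singularities are integrable, Cauchy's formula gives

$$\mathrm{Re}\,\Phi(u')-1=\frac1\pi\,P\!\int_{u_1}^{u_2}\frac{\mathrm{Im}\,\Phi(u)\,du}{u-u'}.$$

A line at $u'$ contributes to $(\delta R/R)/|a|$ in proportion to $\cos\theta\,P(u'-u)^{-1}+\pi\sin\theta\,\delta(u-u')$. Weighting this by $|\Phi|$ and using the last formula,

$$\frac1\pi\int_{u_1}^{u_2}|\Phi|\,\mathrm{Re}\,\frac{e^{-i\theta}}{u'-u-i0}\,du=\begin{cases}1,&u_1<u'<u_2,\\ 1-\Phi(u'),&u'>u_2.\end{cases}\qquad(12)$$

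For $u'>u_2$, the function $1-\Phi(u')$ is non-negative and non-increasing. New absorption therefore always adds to the weighted signal, and the interband loss subtracts at most $X[1-\Phi(4)]$. The cumulative strength $F(u_2)=\int_{u_1}^{u_2}d\rho$ thus satisfies

$$F(u_2)\le\frac{\nu_0}{4\pi\alpha_0\xi^2}\int_{u_1}^{u_2}\frac{|\Phi|}{|a|}\left|\frac{\delta R}{R}\right|du+X\,[1-\Phi(4)].\qquad(13)$$

For blue bronze we use the parameters of Reference [6], $\xi=20$ Å and a constant $\varepsilon=70+65i$. These give $|a|=2.16\times10^{-3}$, $\theta=64.7°$ and $\beta=0.140$. As in References [5,6], we identify $\delta R/R$ with the difference between the contact spectrum and the scaled bulk spectrum, and take its scatter as an upper limit. After removing the normalization factor of 1.9, this limit is $\eta=2.6\times10^{-6}$, rising to $3\eta$ between 800 cm⁻¹ ($u_n=1.936$) and 1000 cm⁻¹.

For constant $\beta$, $|\Phi|=[(u_2-u)/(u-u_1)]^\beta$, whose integral is $(u_2-u_1)\pi\beta/\sin\pi\beta$. Its integral over the noisier range is bounded by the same expression with $u_n$ in place of $u_1$. For $u_1\le1$ and $u_2\le2.5$, we also have

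$$1-\Phi(4)\le\beta\int_{u_1}^{u_2}\frac{du}{4-u}\le0.065\,(u_2-u_1).$$

The earlier analyses omitted the interband loss. We allow it to be as large as the entire strength of the midgap states, which is the value given by conservation of spectral weight when this is the only transfer. Then $X\le n/\omega_1$, and Eqtn. (13) becomes

$$F(u_2)\le\left(n_0+\frac{0.065\,n}{\omega_1}\right)(u_2-u_1)+2n_0\max(u_2-u_n,0),\qquad(14)$$

with

$$n_0=\frac{\nu_0\,\eta}{4\pi\alpha_0\xi^2|a|}\,\frac{\pi\beta}{\sin\pi\beta}=1.95\times10^{14}\ \mathrm{cm}^{-3}.$$

Since $h$ is decreasing and negative above $u_c$, we have $\int h\,d\rho\le\int_{u_1}^{u_c}(-dh/du)F\,du$. Inserting Eqtn. (14), integrating by parts and comparing with Eqtn. (9), we obtain

$$n\ \le\ n_0\,\frac{I_1+2I_2}{y-\bar u-0.065\,I_1/\omega_1},\qquad I_1=\int_{u_1}^{u_c}h\,du,\qquad I_2=\int_{u_n}^{u_c}h\,du.\qquad(15)$$

This holds whenever $u_c\le2.5$ and the denominator is positive, with $I_2=0$ if $u_c<u_n$.

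The integrals are elementary, and the resulting limits are listed in Table 1. As in Reference [5], one state per chain means $n=1/\Lambda\Omega=10^{16}$ cm⁻³, where $\Lambda\approx0.1$ mm is the length of the phase-slip region and $\Omega\approx100$ Å² is the area per chain.

**Table 1.** Upper limits on the number of midgap states per chain, from Eqtns. (7) and (15).

| Case | $q$ | $w$ | $\omega_1$ | $D^2\le$ | $y$ | $I_1$ | $I_2$ | $n\Lambda\Omega$ |
|---|---|---|---|---|---|---|---|---|
| A | 1 | 0 | 1 | 1/3 | 1.65 | 0.233 | 0 | 1.5% |
| B | any | 0 | 1 | 1/3 | 1.54 | 0.279 | 0 | 2.9% |
| C | 1 | 0.1 | 0.95 | 1/3 | 1.90 | 0.600 | 0 | 2.9% |
| D | 1 | 0 | 0.78 | 1/3 | 1.80 | 0.705 | 0 | 3.4% |
| E | any | 0 | 0.78 | 1/3 | 1.70 | 0.882 | 0.044 | 6.5% |
| F | 1 | 0 | 1 | 1/2 | 2.50 | 1.369 | 0.232 | 8.7% |

Case A covers the π-solitons of Reference [2], and case B allows their levels to be empty or doubly occupied. In case C, overlap or interchain hopping spreads the levels over about 60 cm⁻¹. Cases D and E admit any number of shallow states within $k_BT_c$ of the band edges, such as 2π-soliton levels. Case F admits steeper profiles.

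Eqtns. (5), (6), (9) and (13) are exact under the stated conditions, but the percentages are only as good as their inputs. The model has a static lattice and neglects excitonic and local-field corrections. The reflectance probes only the region near the surface. The limits scale approximately as $|\varepsilon|^{3/2}/\xi^2$, and the value of $\varepsilon$ was chosen in Reference [6] to match spectra near 1000 cm⁻¹. We have used it between 450 and 910 cm⁻¹, where phonons make it vary. Eqtn. (13) allows a measured $\varepsilon(\nu)$ to be used instead, provided $\theta\le\pi/2$, but we have not made that refinement.

We do not obtain a comparable limit for states at the gap edge. Eqtn. (6) still applies to them, and gives $S/N\ge0.43$ for $w=k_BT_c$ and $D\le1$. Placed in the Lorentzian line of Reference [6], this strength would lower the 30% limit to about 6%. Near the edge, however, the interband loss can cancel the new absorption.

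A uniform strain, $\Delta=\Delta_0e^{iQx}$, shows that the cancellation can be complete. The rotation $\exp(iQx\sigma_z/2)$ removes the strain, commutes with the current, and shifts every energy by $\hbar v_FQ/2$. States thereby enter the former gap with no change in absorption at fixed occupation. A limit on smooth 2π-solitons, including those quoted in References [4-6], therefore requires an additional assumption about the interband edge.

Our limits also constrain the kinetics of conversion. Two electrons enter each chain in every narrow-band-noise period, $T\approx5$ μs [5]. If each spends a time $t_0$ in a midgap state, then $n\Lambda\Omega=2t_0/T$ in steady state. This gives $t_0\lesssim40$ ns in case A and 85 ns in case D, consistent with the picosecond lifetime expected for π-solitons [2]. If instead each chain along a dislocation line carries a midgap level, then $n\Lambda\Omega\approx\Omega^{1/2}/(v_{DIS}T)$, where $v_{DIS}$ is the climb speed [5]. For such levels, cases A-E all require the line to cross at least 15 chains per period, compared with the one chain assumed in Reference [5]. The faster climb assumed by Ong and Maki [3] satisfies this requirement.

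In conclusion, we have derived sum rules that bound the strength of the absorption by intragap states, and its width for midgap states, for CDW defects of arbitrary shape on coupled chains. They replace the assumed cross-section and lineshape of earlier analyses. With the published electro-reflectance precision and material parameters for blue bronze, they limit current-induced π-solitons to about 1.5% of the conducting chains. This is ten times below the original estimate and twenty times below its later revision.
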